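\documentclass[11pt,twoside]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\coleq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb R}

\title[The minimal radius for degenerate random coefficients]{A short proof of stretched exponential moments for the minimal radius of degenerate random elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

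\begin{document}

\begin{abstract}
We study elliptic operators in divergence form whose symmetric random coefficients may be degenerate and unbounded. Under a spectral gap inequality, Bella and Kniely [arXiv:2210.01192] showed that the minimal radius $r_*$ of large-scale regularity has stretched exponential moments, of an order proportional to a hole-filling exponent $\varepsilon$. We give a short proof of their theorem which works for every $\varepsilon\in(0,1)$. The extended corrector solves constant-coefficient equations driven by the homogenization commutator, and a deterministic absorption argument reduces the theorem to the concentration of averages of local energies. The proof needs no hole-filling, no Meyers or Calder\'on--Zygmund estimate, no excess decay, and no derivative of the whole-space corrector with respect to the coefficients.
\end{abstract}
\maketitle

\section{Introduction and main results}

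This note concerns the operator $-\nabla\cdot a\nabla$ for a stationary random field $a$ which satisfies moment bounds in place of uniform ellipticity. Bella, Fehrman, and Otto \cite{BFO18} proved that $a$-harmonic functions are regular above a random scale $r_*$, and the main theorem of Bella and Kniely \cite[Theorem 1.11]{BK22} gives stretched exponential moments for this scale. Our purpose is a simpler proof of the latter result. We begin with the setting of \cite{BK22}.

\begin{definition}[Ensemble of coefficient fields]
\label{def:ensemble}
Let $d\ge2$. We write $\langle\cdot\rangle$ for the expectation under a stationary and ergodic probability measure on fields $a$ of symmetric positive definite $d\times d$ matrices on $\R^d$. With $\mu\coleq|a|$ and $\lambda\coleq|a^{-1}|^{-1}$, we require for some $p,q\in(1,\infty)$ that
\begin{equation}
\label{eq:pq}
K\coleq\langle\mu^p\rangle^{\frac1p}+\langle\lambda^{-q}\rangle^{\frac1q}<\infty,\qquad \frac1p+\frac1q<\frac2d.
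\end{equation}
\end{definition}

\begin{notation}
We set $|v|_a^2\coleq v\cdot av$ and $Q_k\coleq(-\frac123^k,\frac123^k)^d$. For a cube $Q$, let $L^2_a(Q)^d$ be the Hilbert space of vector fields with norm $\|V\|_Q\coleq(\fint_Q|V|_a^2)^{1/2}$, and let $H^1_a(Q)\subset W^{1,1}(Q)$ be the closure of $C^\infty(\overline Q)$ under $\fint_Q|u|+\|\nabla u\|_Q$. A function $u\in H^1_a(Q)$ is \emph{$a$-harmonic} in $Q$ if $\int_Q\nabla v\cdot a\nabla u=0$ for all compactly supported $v\in H^1_a(Q)$. The indicator of an event is $I(\cdot)$, and $\|X\|_{L^P}\coleq\langle|X|^P\rangle^{1/P}$ for a random variable $X$.
\end{notation}

One may instead let $H^1_a(Q)$ consist of all functions of finite energy and understand the corrector equation in that class; the proofs do not change. The only result we take from homogenization theory is the qualitative existence of the extended corrector, which is needed to define $r_*$.

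\begin{remark}[The extended corrector $(\phi,\sigma)$ {\cite[Lemmas 1, 2]{BFO18}, \cite[Section 4]{CD16}}]
\label{rem:corrector}
In the setting of Definition \ref{def:ensemble}, there are random fields $\phi=(\phi_i)$ and $\sigma=(\sigma_{ijk})$ with stationary, integrable, and centered gradients, and with $\langle|\nabla\phi_i|_a^2\rangle<\infty$, such that the following holds almost surely. The function $u_i\coleq x_i+\phi_i$ is $a$-harmonic in every cube,
\begin{equation}
\label{eq:sigma}
-\Delta\sigma_{ijk}=\partial_j(a\nabla u_i)_k-\partial_k(a\nabla u_i)_j\qquad\text{in }\R^d,
\end{equation}
and the quantity
\[
\Theta(\rho)\coleq\frac1\rho\max\bigg\{\Big(\fint_{B_\rho}\Big|\phi-\fint_{B_\rho}\phi\Big|^{\frac{2p}{p-1}}\Big)^{\frac{p-1}{2p}},\ \Big(\fint_{B_\rho}\Big|\sigma-\fint_{B_\rho}\sigma\Big|^{\frac{2q}{q-1}}\Big)^{\frac{q-1}{2q}}\bigg\}
\]
tends to zero as $\rho\to\infty$.
\end{remark}

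\begin{definition}[Ellipticity radius and minimal radius]
\label{def:radii}
Given constants $C_0>0$ and $M_0\ge1$, we set
\begin{align*}
r_e&\coleq\inf\Big\{r\ge1\ \Big|\ \forall\,\rho>r:\ \Big(\fint_{B_\rho}\mu^p\Big)^{\frac1p}+\Big(\fint_{B_\rho}\lambda^{-q}\Big)^{\frac1q}\le4K\Big\},\\
r_*&\coleq\inf\Big\{r\ge M_0r_e\ \Big|\ \forall\,\rho>r:\ \Theta(\rho)\le\frac1{C_0}\Big\}.
\end{align*}
\end{definition}

In \cite{BK22}, the constant $C_0$ comes from the excess decay of \cite[Theorem 2]{BFO18}, and $M_0$ is fixed in the course of the proof. Here both are arbitrary.

\begin{definition}[Spectral gap inequality]
\label{def:sg}
Let $\beta\in[0,1)$ and $\kappa\in(0,1]$, and let $\{D\}$ be a partition of $\R^d$ with $\diam D\le(\dist(0,D)+1)^\beta$. For a random variable $X$, put
\[
\partial_DX\coleq\sup_b\,\limsup_{t\to0}\frac{|X(a+ta^{\frac12}ba^{\frac12})-X(a)|}{|t|},\qquad|\partial X|^2\coleq\sum_D(\partial_DX)^2,
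\]
where $b$ ranges over the symmetric fields with $|b|\le1$ that vanish outside $D$. The \emph{spectral gap inequality} is the requirement that, for all $X$,
\begin{equation}
\label{eq:sg}
\big\langle(X-\langle X\rangle)^2\big\rangle\le\frac1\kappa\big\langle|\partial X|^2\big\rangle.
\end{equation}
\end{definition}

The quantity $\partial_DX$ is written $\int_D|\frac{\partial X}{\partial a}|_a$ in \cite{BK22}. The lower bound on the inner diameter of $D$ imposed there will not be needed, and we apply \eqref{eq:sg} only to polynomials in the local quantities of Lemma \ref{lem:conc}.

\begin{theorem}[Stretched exponential moments for $r_*$]
\label{thm:main}
Let the ensemble be as in Definition \ref{def:ensemble} and satisfy \eqref{eq:sg}. Let $\varepsilon\in(0,1)$ be arbitrary, put $\alpha\coleq\frac\varepsilon{1-\varepsilon}$, and suppose that for some $C_1>0$
\begin{equation}
\label{eq:moments}
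\Big\langle\exp\Big(\frac1{C_1}\Big(\int_{B_1}\mu^p\Big)^\alpha\Big)\Big\rangle<2,\qquad\Big\langle\exp\Big(\frac1{C_1}\Big(\int_{B_1}\lambda^{-q}\Big)^\alpha\Big)\Big\rangle<2.
\end{equation}
Then there is a constant $C=C(d,p,q,K,\kappa,\beta,\varepsilon,C_0,C_1,M_0)$ such that
\[
\Big\langle\exp\Big(\frac1C\,r_*^{\varepsilon\frac d2(1-\beta)}\Big)\Big\rangle<2.
\]
\end{theorem}

Theorem 1.11 of \cite{BK22} is the case in which $\varepsilon$ is the hole-filling exponent, a small number determined by the ellipticity. Since $\varepsilon$ is free here, $r_*$ has for every $\alpha>0$ the integrability that \cite[Lemma 1.10]{BK22} gives for $r_e$. We do not revisit the applications in \cite[Section 3]{BK22}.

The proof in \cite{BK22} follows an early version of the work of Gloria, Neukamm, and Otto \cite{GNO20} and applies \eqref{eq:sg} to averages of $\nabla(\phi,\sigma)$. These depend on $a$ in the whole space. Their sensitivity is estimated through the excess decay of \cite{BFO18}, a mean-value property, weighted energy and Calder\'on--Zygmund estimates, and hole-filling. The resulting bound contains $r_*$ itself, so that one has to buckle on its distribution. Clozeau, Gloria, and Qi \cite{CGQ24} for log-normal fields with integrable covariance, and Gloria and Qi \cite{GQ26} for independent conductances, keep the sensitivity estimate and the buckling but replace the excess decay by quenched and annealed Meyers estimates. They also obtain the optimal growth of the corrector, which is not our aim.

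A second line of work rests on subadditive energies. It goes back to Dal Maso and Modica \cite{DM86}, was made quantitative by Armstrong and Smart \cite{AS16} (see also \cite{AKM19,AK22}), and was extended to unbounded coefficients by Aya \cite{Aya23}. The closest result in this line is due to Armstrong and Kuusi \cite[Theorem B]{AK24}; see also \cite{AKL26}. By a renormalization argument, they bound a homogenization length scale for a much wider class of degenerate fields, and no hole-filling exponent enters their tail estimate. We use only the most basic part of this theory, through the following quantities.

\begin{definition}[Weak size of the commutator]
\label{def:omega}
For a vector field $F\in L^1(Q_k)^d$, let
\[
[F]_k\coleq\sup\Big\{\int_{Q_0}F(3^kx)\cdot\zeta(x)\,\mathrm dx\ \Big|\ \zeta\in C_c^\infty(Q_0)^d,\ \|\zeta\|_{H^{d+1}}\le1\Big\}.
\]
Given a constant symmetric matrix $\bar a$ with $K^{-1}\le\bar a\le K$, let $\omega_k$ be the smallest number with
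\[
[(a-\bar a)\nabla u]_k\le\omega_k\|\nabla u\|_{Q_k}\qquad\text{for all $u$ that are $a$-harmonic in $Q_k$,}
\]
and set $S_n\coleq\sum_{j\ge0}(j+1)\,\omega_{n+j}$.
\end{definition}

Note that $\omega_k$ depends only on the restriction of $a$ to $Q_k$. The theorem now splits into a deterministic statement and a stochastic statement in which the corrector does not appear.

\begin{proposition}[A deterministic bound for $r_*$]
\label{prop:det}
There is $\delta=\delta(d,p,q,K,C_0)>0$ such that, for any $\bar a$ as in Definition \ref{def:omega}, almost every $a$, and all integers $n\ge0$,
\[
r_e\le3^n\quad\text{and}\quad S_n\le\delta\qquad\Longrightarrow\qquad r_*\le M_03^n.
\]
\end{proposition}

\begin{proposition}[Smallness of the commutator]
\label{prop:stoch}
Under the hypotheses of Theorem \ref{thm:main}, there is a deterministic $\bar a$ as in Definition \ref{def:omega} such that, for all $\delta>0$ and all integers $n\ge0$,
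\[
\big\langle I(r_e>3^n\ \text{or}\ S_n>\delta)\big\rangle\le C\exp\Big(-\frac1C\,3^{n\varepsilon\frac d2(1-\beta)}\Big),
\]
where $C=C(d,p,q,K,\kappa,\beta,\varepsilon,C_1,\delta)$.
\end{proposition}

Several ingredients are borrowed. Recovering the corrector from the commutator $(a-\bar a)\nabla u_i$ by constant-coefficient operators is an idea of Gloria and Otto \cite{GO15} and of Duerinckx, Gloria, and Otto \cite{DGO20}. The matrices of Section \ref{sec:energies}, the contraction in Lemma \ref{lem:gap}, and inequality \eqref{eq:commutator} come from \cite{AS16} and \cite[Chapter 2]{AKM19}. Using a functional inequality only for sums of local variables follows \cite{AK22}, and our treatment of $r_e$ is essentially that of \cite{BK22}. Our contribution is the short route between these ideas. A single absorption in Proposition \ref{prop:det} takes the place of large-scale regularity, and one convolution identity (Lemma \ref{lem:osc}) handles both $\phi$ and $\sigma$. Moreover, $S_n$ only asks for a summable rate of homogenization, which can be had without multiscale Poincar\'e inequalities.

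\section{The minimal radius $r_*$ controlled by local energies}

From now on, $C$, $c>0$, and the constants in $\lesssim$ depend only on $d,p,q,K$ and, from Section \ref{sec:energies} on, also on $\kappa,\beta,\varepsilon,C_1$, unless stated otherwise. We abbreviate
\[
\nu\coleq\tfrac d2(1-\beta),\qquad\Lambda\coleq\mu^p+\lambda^{-q}\ge\max\{1,\mu,\lambda^{-1}\},
\]
where the inequality holds because $\lambda\le\mu$. For integers $0\le l\le k$, the cube $Q_k$ is tiled by $3^{d(k-l)}$ translates $Q$ of $Q_l$, and $\avg_{l,k}$ denotes the arithmetic mean over these tiles $Q$.

\subsection{Auxiliary results on the weak norm $[\,\cdot\,]_k$}

By Sobolev's embedding, the test fields in Definition \ref{def:omega} satisfy $|\zeta|+|\nabla\zeta|\lesssim1$. Freezing them on each tile gives
\begin{equation}
\label{eq:tiles}
[F]_k\lesssim\avg_{l,k}\Big|\fint_QF\Big|+3^{l-k}\fint_{Q_k}|F|,\qquad\text{in particular}\qquad[F]_k\lesssim\fint_{Q_k}|F|.
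\end{equation}
If $3^k\ge r_e$, then $\fint_{Q_k}\Lambda\lesssim1$. Since $|V|\le\lambda^{-1/2}|V|_a$ and $|aV|\le\mu^{1/2}|V|_a$, H\"older's inequality then yields
\begin{equation}
\label{eq:holder}
\Big(\fint_{Q_k}|V|^{\frac{2q}{q+1}}\Big)^{\frac{q+1}{2q}}+\Big(\fint_{Q_k}|aV|^{\frac{2p}{p+1}}\Big)^{\frac{p+1}{2p}}\lesssim\|V\|_{Q_k}.
\end{equation}

\begin{lemma}
\label{lem:osc}
Let $(s,t)$ be $(\frac{2q}{q+1},\frac{2p}{p-1})$ or $(\frac{2p}{p+1},\frac{2q}{q-1})$. For every $\tau>0$ there is $C_\tau=C(d,p,q,\tau)$ such that any $w\in W^{1,1}(Q_k)$ with $\Delta w=\nabla\cdot F$ in $Q_k$ satisfies
\[
3^{-k}\inf_{z\in\R}\Big(\fint_{\frac12Q_k}|w-z|^t\Big)^{\frac1t}\le\tau\Big(\fint_{Q_k}|F|^s\Big)^{\frac1s}+C_\tau[\nabla w]_k.
\]
\end{lemma}

\begin{proof}
We rescale to $k=0$. For both pairs, $\theta\coleq d(\frac1s-\frac1t)=\frac d2(\frac1p+\frac1q)<1$. Let $\vartheta$ be a radial mollifier supported in $B_r$ with $r<\frac14$, let $\Phi$ be the fundamental solution of $\Delta$, and put $\Gamma\coleq\Phi-\vartheta*\Phi$. The radial function $\Gamma$ vanishes outside $B_r$ by the mean-value property of harmonic functions, and $|\nabla\Gamma(x)|\lesssim|x|^{1-d}$ by the divergence theorem. In $\frac12Q_0$ we have
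\[
w-\vartheta*w=\Delta\Gamma*w=\sum_i\partial_i\Gamma*F_i.
\]
Young's convolution inequality thus gives $\|w-\vartheta*w\|_{L^t(\frac12Q_0)}\lesssim r^{1-\theta}\|F\|_{L^s(Q_0)}$. In addition, $|\nabla(\vartheta*w)|\le\|\vartheta\|_{H^{d+1}}[\nabla w]_0$ in $\frac12Q_0$. It remains to choose $r$ small in terms of $\tau$.
\end{proof}

\begin{corollary}
\label{cor:cacc}
If $3^k\ge r_e$ and $u$ is $a$-harmonic in $Q_k$, then
\[
\|\nabla u\|_{Q_{k-1}}\le\tfrac12\|\nabla u\|_{Q_k}+C[\nabla u]_k.
\]
\end{corollary}

\begin{proof}
Let $\chi$ be a cut-off function for $Q_{k-1}$ in $\frac12Q_k$. We may test the equation with $\chi^2(u-z)$, because $H^1_a(Q_k)$ embeds into $L^{2p/(p-1)}(Q_k)$ by \eqref{eq:holder} and \eqref{eq:pq}. This gives Caccioppoli's inequality $\int\chi^2|\nabla u|_a^2\le4\int\mu|\nabla\chi|^2(u-z)^2$, and hence
\[
\|\nabla u\|_{Q_{k-1}}\lesssim3^{-k}\inf_{z\in\R}\Big(\fint_{\frac12Q_k}|u-z|^{\frac{2p}{p-1}}\Big)^{\frac{p-1}{2p}}.
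\]
Now apply Lemma \ref{lem:osc} with $F=\nabla u$ and small $\tau$, followed by \eqref{eq:holder}.
\end{proof}

\begin{lemma}
\label{lem:const}
Let $\bar a$ be a constant symmetric matrix with $K^{-1}\le\bar a\le K$. Suppose that $w\in W^{1,1}_{\rm loc}(\R^d)$ and $F\in L^1_{\rm loc}(\R^d)^d$ satisfy $-\nabla\cdot\bar a\nabla w=\nabla\cdot F$, and that $\frac1\rho\inf_z\fint_{B_\rho}|w-z|\to0$ as $\rho\to\infty$. Then
\[
[\nabla w]_k\lesssim\sum_{j\ge k}[F]_j.
\]
\end{lemma}

\begin{proof}
Again we rescale to $k=0$. Given a test field $\zeta$ as in Definition \ref{def:omega}, let $\psi$ be the smooth solution of $-\nabla\cdot\bar a\nabla\psi=\nabla\cdot\zeta$ obtained by convolving $\zeta$ with the gradient of the fundamental solution. Plancherel's identity gives $\|\nabla\psi\|_{H^{d+1}(\R^d)}\lesssim1$, and the explicit kernel gives $|\psi|\lesssim1$ as well as
\begin{equation}
\label{eq:decay}
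|\nabla^i\psi(x)|\lesssim|x|^{1-d-i}\qquad\text{for }x\notin Q_1,\quad0\le i\le d+2.
\end{equation}
Fix $\chi\in C_c^\infty(Q_0)$ with $\chi=1$ on $\frac13Q_0$. Put $\chi_j\coleq\chi(3^{-j}\cdot)$ and $\psi_j\coleq(\chi_j-\chi_{j-1})\psi$ for $j\ge0$, with the convention $\chi_{-1}\coleq0$. The fields $3^{jd}(\nabla\psi_j)(3^j\cdot)\in C_c^\infty(Q_0)^d$ are uniformly bounded in $H^{d+1}$, by the first two bounds on $\psi$ if $j\le2$ and by \eqref{eq:decay} if $j\ge3$. Therefore $|\int F\cdot\nabla\psi_j|\lesssim[F]_j$. Testing the equation for $w$ with $\chi_L\psi=\sum_{j=0}^L\psi_j$, we find for any $z\in\R$
\[
\int\zeta\cdot\nabla w=\sum_{j=0}^L\int F\cdot\nabla\psi_j-\int(w-z)\,\nabla\cdot\big(\zeta+\bar a\nabla(\chi_L\psi)\big).
\]
For $L\ge2$, the divergence in the last integral vanishes outside $Q_L\setminus Q_{L-1}$ and is $O(3^{-L(d+1)})$ by \eqref{eq:decay}. As $w$ is sublinear, this integral tends to zero for $L\to\infty$.
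\end{proof}

\subsection{Proof of Proposition \ref{prop:det}: A deterministic bound for $r_*$}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Suppose that $r_e\le3^n$ and $S_n\le\delta$. We argue componentwise: we fix $i$, write $u$ and $\phi$ for $u_i$ and $\phi_i$, and let $\sigma$ be one entry of $\sigma_i$. By the ergodic theorem,
\[
E\coleq\sup_{k\ge n}\|\nabla u\|_{Q_k}
\]
is almost surely finite.

\medskip
\emph{Step~1. Weak bound on $\nabla(\phi,\sigma)$.} The commutator $\Xi\coleq(a-\bar a)\nabla u$ satisfies $[\Xi]_k\le E\omega_k$ for $k\ge n$. Equation \eqref{eq:sigma} has the form $-\Delta\sigma=\nabla\cdot Ma\nabla u$ with a constant matrix $M$, $|M|\le1$. Since $a\nabla u=\Xi+\bar a\nabla\phi+\bar ae_i$ is divergence-free,
\[
-\nabla\cdot\bar a\nabla\phi=\nabla\cdot\Xi,\qquad-\Delta\sigma=\nabla\cdot M(\Xi+\bar a\nabla\phi).
\]
Lemma \ref{lem:const} applies to both equations by Remark \ref{rem:corrector}. For $k\ge n$, it gives first $[\nabla\phi]_k\lesssim E\sum_{j\ge k}\omega_j$ and then $[\nabla\sigma]_k\lesssim E\sum_{j\ge k}\sum_{j'\ge j}\omega_{j'}$. Thus
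\begin{equation}
\label{eq:weak}
[\nabla\phi]_k+[\nabla\sigma]_k\lesssim ES_n\le E\delta\qquad\text{for all }k\ge n.
\end{equation}

\medskip
\emph{Step~2. Absorption.} By \eqref{eq:weak}, $[\nabla u]_k\lesssim1+E\delta$. Taking the supremum over $k\ge n+1$ in Corollary \ref{cor:cacc}, we obtain
\[
E\le\tfrac12E+C(1+E\delta).
\]
Since $E$ is finite, $E\lesssim1$ as soon as $C\delta\le\frac14$.

\medskip
\emph{Step~3. Sublinearity.} Let $\rho>3^n$, and let $k$ be minimal with $B_\rho\subset\frac12Q_k$, so that $k\ge n$ and $3^k\lesssim\rho$. We apply Lemma \ref{lem:osc} to $\phi$ with $F=\nabla\phi$ and the first pair $(s,t)$, and to $\sigma$ with $F=-Ma\nabla u$ and the second pair. In both cases $(\fint_{Q_k}|F|^s)^{1/s}\lesssim1+E\lesssim1$ by \eqref{eq:holder}. Using \eqref{eq:weak} and summing over the components, we get
\[
\Theta(\rho)\lesssim\tau+C_\tau\delta.
\]
Choosing first $\tau$ and then $\delta$ small, we have $\Theta(\rho)\le1/C_0$ for all $\rho>3^n$. As $M_03^n\ge M_0r_e$, this proves $r_*\le M_03^n$.
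\end{proof}

\subsection{Auxiliary results on local energies}
\label{sec:energies}

For a cube $Q$, let $G(Q)\coleq\nabla H^1_a(Q)$, and let $G_0(Q)$ be the closure in $L^2_a(Q)^d$ of the gradients of compactly supported functions in $H^1_a(Q)$. Since $L^2_a(Q)^d$ embeds into $L^1(Q)^d$, the space $G(Q)$ is closed and the fields in $G_0(Q)$ have zero average. The gradients of $a$-harmonic functions form the orthogonal complement of $G_0(Q)$ in $G(Q)$. Let $\Pi_Q$ be the orthogonal projection of $L^2_a(Q)^d$ onto this complement.

Let $\xi,\eta\in\R^d$. As $\xi\in G(Q)$ and $a^{-1}\eta\perp G_0(Q)$, we may define symmetric matrices $A(Q)$ and $N(Q)$, the Dirichlet and Neumann energies, by
\begin{equation}
\label{eq:AN}
\begin{aligned}
\xi\cdot A(Q)\xi&\coleq\|\Pi_Q\xi\|_Q^2=\min_{V\in\xi+G_0(Q)}\fint_Q|V|_a^2,\\
\eta\cdot N(Q)\eta&\coleq\|\Pi_Qa^{-1}\eta\|_Q^2=\max_{V\in G(Q)}\fint_Q\big(2\eta\cdot V-|V|_a^2\big).
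\end{aligned}
\end{equation}
Both are bounded by $\fint_Q\Lambda$. The scalar product of a field $V$ with $a^{-1}\eta$ is $\eta\cdot\fint_QV$. Together with $\fint_Q\Pi_Q\xi=\xi$, this shows
\begin{gather}
\fint_Q\Pi_Q(\xi-a^{-1}\eta)=\xi-N(Q)\eta,\label{eq:mean}\\
J(Q,\xi,\eta)\coleq\|\Pi_Q(\xi-a^{-1}\eta)\|_Q^2=\xi\cdot A(Q)\xi+\eta\cdot N(Q)\eta-2\xi\cdot\eta.\label{eq:J}
\end{gather}

Let $U\coleq\Pi_{Q_k}(\xi-a^{-1}\eta)$, and let $V$ be the field which equals $\Pi_Q(\xi-a^{-1}\eta)$ on each tile $Q\subset Q_k$ of side $3^l$. The restriction of $U$ to a tile is an $a$-harmonic gradient, so $V-U\perp U$ and
\begin{equation}
\label{eq:pyth}
\|V-U\|_{Q_k}^2=\|V\|_{Q_k}^2-\|U\|_{Q_k}^2=\avg_{l,k}J(Q,\xi,\eta)-J(Q_k,\xi,\eta).
\end{equation}
Taking $\eta=0$ or $\xi=0$ and using stationarity, we see that $\bar A_l\coleq\langle A(Q_l)\rangle$ and $\bar N_l\coleq\langle N(Q_l)\rangle$ are nonincreasing in $l$. They are bounded by $\langle\mu\rangle\le K$ and $\langle\lambda^{-1}\rangle\le K$, respectively. Since $J\ge0$ for all $\xi$ and $\eta$, the matrix $\bar N_l$ is invertible, and
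\begin{equation}
\label{eq:square}
0\le\langle J(Q_l,\xi,\eta)\rangle=\xi\cdot(\bar A_l-\bar N_l^{-1})\xi+|\eta-\bar N_l^{-1}\xi|_{\bar N_l}^2.
\end{equation}
In particular $\bar N_l^{-1}\le\bar A_l$. From now on we fix $\bar a\coleq\lim_{l\to\infty}\bar A_l$. By monotonicity,
\begin{equation}
\label{eq:order}
K^{-1}\le\bar N_l^{-1}\le\bar a\le\bar A_l\le K.
\end{equation}
There is no need to identify $\bar a$ with the homogenized matrix.

\begin{lemma}[Concentration of local averages]
\label{lem:conc}
Let $X$ be either
\begin{enumerate}
\item $\fint_{B_\rho}\mu^p$ or $\fint_{B_\rho}\lambda^{-q}$, where $\rho\ge1$, or
\item $\avg_{l,k}A(Q)$ or $\avg_{l,k}N(Q)$, where $0\le l\le k$ and $\rho\coleq3^{k-l}$.
\end{enumerate}
Then $\|X-\langle X\rangle\|_{L^P}\lesssim P^{1/\varepsilon}\rho^{-\nu}$ for all $P\ge1$. Moreover,
\begin{equation}
\label{eq:re}
\langle I(r_e>r)\rangle\lesssim\exp(-cr^{\varepsilon\nu})\qquad\text{for all }r\ge1.
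\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, stationarity, and a covering by unit balls, every cube $Q$ of side at least $1$ satisfies
\begin{equation}
\label{eq:Lambda}
\Big\|\fint_Q\Lambda\Big\|_{L^P}\lesssim P^{1/\alpha}\qquad\text{for all }P\ge1.
\end{equation}
In particular, all moments of $X$ are finite.

\medskip
\emph{Step~1. Derivatives.} In case (1), let $l\coleq0$ and let $k$ be minimal with $B_\rho\subset Q_k$. In case (2), it suffices to treat $\xi\cdot X\xi$ for a unit vector $\xi$, which we again call $X$. We claim that
\begin{equation}
\label{eq:deriv}
\partial_DX\lesssim\frac1{|Q_k|}\int_{D\cap Q_k}h\qquad\text{for some $h\ge0$ with }\int_Qh\le\int_Q\Lambda\text{ on each tile }Q.
\end{equation}
Indeed, the perturbation $ta^{\frac12}ba^{\frac12}$ vanishes outside $D$ and lies between $-|t|a$ and $|t|a$. In case (1), this gives \eqref{eq:deriv} with $h=\Lambda$. In case (2), the perturbation leaves $G(Q)$ and $G_0(Q)$ unchanged and moves the extremizers of the quadratic problems \eqref{eq:AN} by $O(t)$ in $L^2_a(Q)^d$. Keeping the extremizers fixed therefore causes an error $O(t^2)$. This gives \eqref{eq:deriv} with $h=|\Pi_Q\xi|_a^2$ or $h=|\Pi_Qa^{-1}\xi|_a^2$ on $Q$.

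\medskip
\emph{Step~2. Moments.} Every $D$ that meets $Q_k$ has diameter at most $C3^{\beta k}$. By \eqref{eq:deriv},
\[
|\partial X|^2\lesssim\fint_{Q_k}\fint_{Q_k}I\big(|x-y|\le C3^{\beta k}\big)h(x)h(y)\,\mathrm dx\,\mathrm dy\lesssim\rho^{-2d}\sum_{Q,Q'}\fint_Q\Lambda\fint_{Q'}\Lambda,
\]
where the sum runs over the pairs of tiles at distance at most $C3^{\beta k}$. Their number is $\lesssim\rho^d(1+3^{\beta k-l})^d\lesssim\rho^{d(1+\beta)}$. Hence \eqref{eq:Lambda} yields $\|\partial X\|_{L^{2P}}\lesssim P^{1/\alpha}\rho^{-\nu}$. The first assertion follows from Lemma \ref{lem:psg}, since $1+\frac1\alpha=\frac1\varepsilon$.

\medskip
\emph{Step~3. The ellipticity radius.} In case (1), Chebyshev's inequality with $P=c\rho^{\varepsilon\nu}$ gives $\langle I(|X-\langle X\rangle|>1)\rangle\lesssim\exp(-c\rho^{\varepsilon\nu})$, a bound which is trivial if $P<1$. We sum this over $\rho=2^{j/d}r$, $j\ge1$. Consecutive balls have volume ratio $2$. Thus, outside an event of probability $\lesssim\exp(-cr^{\varepsilon\nu})$, all $\rho>r$ satisfy
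\[
\Big(\fint_{B_\rho}\mu^p\Big)^{\frac1p}+\Big(\fint_{B_\rho}\lambda^{-q}\Big)^{\frac1q}\le\big(2\langle\mu^p\rangle+2\big)^{\frac1p}+\big(2\langle\lambda^{-q}\rangle+2\big)^{\frac1q}\le2K+4.
\]
Since $K\ge\langle\mu+\lambda^{-1}\rangle\ge2$, the right-hand side is at most $4K$, and \eqref{eq:re} follows.
\end{proof}

\begin{lemma}[A summable rate]
\label{lem:gap}
For all $l\ge0$ and unit vectors $\xi$, we have $\langle J(Q_l,\xi,\bar a\xi)\rangle\lesssim e^{-c\sqrt l}$.
\end{lemma}

\begin{proof}
By \eqref{eq:square} and \eqref{eq:order}, it suffices to prove this bound, for every unit vector $\xi$, for the nonincreasing sequence
\[
g_l\coleq\xi\cdot(\bar A_l-\bar N_l^{-1})\xi=\min_\eta\langle J(Q_l,\xi,\eta)\rangle.
\]
Let $m\ge1$, $k\coleq l+2m$, and $\eta\coleq\bar N_l^{-1}\xi$. With $U$ and $V$ as in \eqref{eq:pyth}, stationarity gives
\begin{equation}
\label{eq:energies}
\big\langle\|V\|_{Q_{k-1}}^2\big\rangle=\big\langle\|V\|_{Q_k}^2\big\rangle=g_l,\qquad\big\langle\|V-U\|_{Q_k}^2\big\rangle\le g_l-g_k.
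\end{equation}
As $|\eta|\le K$, we also have $\|V\|_{Q_k}^2\lesssim\fint_{Q_k}\Lambda$, and hence $\fint_{Q_k}|V|\lesssim\fint_{Q_k}\Lambda$.

\medskip
\emph{Step~1. The field $V$ is weakly small.} By \eqref{eq:mean} and the choice of $\eta$, the average of $V$ over a tile of side $3^{l+m}$ has the law of $(\bar N_l-\avg_{l,l+m}N(Q))\eta$. We use \eqref{eq:tiles} with these tiles. Lemma \ref{lem:conc} and \eqref{eq:Lambda} then yield
\begin{equation}
\label{eq:Vweak}
\big\|[V]_k\big\|_{L^2}\lesssim3^{-\nu m}+3^{-m}.
\end{equation}

\medskip
\emph{Step~2. Contraction.} On the event $r_e\le3^k$, we apply Corollary \ref{cor:cacc} to the $a$-harmonic gradient $U$ and then replace $U$ by $V$. Since $[V-U]_k\lesssim\|V-U\|_{Q_k}$ by \eqref{eq:tiles} and \eqref{eq:holder}, this gives
\[
\|V\|_{Q_{k-1}}\le\tfrac12\|V\|_{Q_k}+C\|V-U\|_{Q_k}+C[V]_k.
\]
For the complementary event, the Cauchy--Schwarz inequality, \eqref{eq:Lambda}, and \eqref{eq:re} show that $\langle I(r_e>3^k)\|V\|_{Q_{k-1}}^2\rangle\lesssim3^{-k}\le3^{-2m}$. Taking $L^2$ norms and inserting \eqref{eq:energies} and \eqref{eq:Vweak}, we arrive at
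\[
\sqrt{g_l}\le\tfrac12\sqrt{g_l}+C\sqrt{g_l-g_k}+Ce^{-cm}.
\]
Thus $g_l\le C(g_l-g_k)+Ce^{-cm}$ with some $C>1$, that is,
\[
g_{l+2m}\le\big(1-\tfrac1C\big)g_l+e^{-cm}.
\]
Iterating $m$ times from $g_0\le K$ with $m$ fixed, we obtain $g_{2m^2}\le(1-\frac1C)^mK+Ce^{-cm}$. The claim follows by monotonicity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stoch}: Smallness of the commutator}

\begin{proof}[Proof of Proposition \ref{prop:stoch}]
In view of \eqref{eq:re}, we only have to estimate $S_n$ on the event $r_e\le3^n$.

\medskip
\emph{Step~1. A single scale.} If $u$ is $a$-harmonic in a cube $Q$, then $\nabla u=\Pi_Q\nabla u$, and therefore
\begin{equation}
\label{eq:commutator}
\Big|e_i\cdot\fint_Q(a-\bar a)\nabla u\Big|=\Big|\fint_Q(e_i-a^{-1}\bar ae_i)\cdot a\nabla u\Big|\le J(Q,e_i,\bar ae_i)^{\frac12}\|\nabla u\|_Q.
\end{equation}
Put $J_{l,k}\coleq\sum_i\avg_{l,k}J(Q,e_i,\bar ae_i)$. For $3^k\ge r_e$, we insert \eqref{eq:commutator} and \eqref{eq:holder} into \eqref{eq:tiles} and use the Cauchy--Schwarz inequality on the tiles. This gives $\omega_k\lesssim J_{l,k}^{1/2}+3^{l-k}$. By \eqref{eq:J}, the variable $J_{l,k}$ is an affine function of $\avg_{l,k}A(Q)$ and $\avg_{l,k}N(Q)$. Lemma \ref{lem:gap} bounds its mean and Lemma \ref{lem:conc} its fluctuation. Hence, for $k\ge n$, $0\le l\le k$, and $P\ge1$,
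\[
\|I(r_e\le3^n)\,\omega_k\|_{L^P}\lesssim e^{-c\sqrt l}+\big(P^{1/\varepsilon}3^{-\nu(k-l)}\big)^{\frac12}+3^{l-k}.
\]

\medskip
\emph{Step~2. Summation over the scales.} Let $0\le l_0\le n$. For $k=n+j$ we choose $l\coleq l_0+\lfloor j/2\rfloor$, so that $k-l\ge n-l_0+j/2$. All three terms are then summable against the weight $j+1$, and with a smaller $c$ we get
\[
\|I(r_e\le3^n)\,S_n\|_{L^P}\le Ce^{-c\sqrt{l_0}}+C\big(P^{1/\varepsilon}3^{-\nu(n-l_0)}\big)^{\frac12}+C3^{l_0-n}.
\]
We fix $l_0$, independently of $n$, so that the first term is at most $\delta/9$. Next we take $P\coleq c_\delta3^{\varepsilon\nu n}$ with $c_\delta>0$ so small that the second term is at most $\delta/9$. For $n$ above a threshold depending only on the constants and $\delta$, we have $n\ge l_0$ and $P\ge1$, and the third term is at most $\delta/9$ as well. Chebyshev's inequality now yields
\[
\langle I(r_e\le3^n\text{ and }S_n>\delta)\rangle\le3^{-P}\le\exp(-c_\delta3^{\varepsilon\nu n}).
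\]
Smaller $n$ are covered by enlarging the constant in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Stretched exponential moments for $r_*$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\delta$ from Proposition \ref{prop:det} and $\bar a$ from Proposition \ref{prop:stoch}. Together, they give $\langle I(r_*>M_03^n)\rangle\le C\exp(-3^{\varepsilon\nu n}/C)$ for all $n\ge0$. After enlarging $C$, which now depends also on $C_0$ and $M_0$, this implies $\langle I(r_*^{\varepsilon\nu}>s)\rangle\le Ce^{-s/C}$ for all $s>0$. For $C'>C+C^2$ we conclude that
\[
\Big\langle\exp\Big(\frac1{C'}r_*^{\varepsilon\nu}\Big)\Big\rangle\le1+\frac C{C'}\int_0^\infty e^{s/C'-s/C}\,\mathrm ds=1+\frac{C^2}{C'-C}<2.\qedhere
\]
\end{proof}

\appendix
\section{An auxiliary tool}

The following consequence of a spectral gap is standard; compare Aida and Stroock \cite{AS94} and \cite[Lemma 2.1]{BK22}.

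\begin{lemma}
\label{lem:psg}
Assume \eqref{eq:sg}, and let $X$ have finite moments of all orders. Then, for $P=1,2,4,8,\dots$,
\[
\|X-\langle X\rangle\|_{L^{2P}}^2\le\frac{2P^2}\kappa\|\partial X\|_{L^{2P}}^2.
\]
\end{lemma}

\begin{proof}
The case $P=1$ follows from \eqref{eq:sg}. For $P\ge2$, we put $Y\coleq X-\langle X\rangle$ and apply \eqref{eq:sg} to $Y^P$. The chain rule and H\"older's inequality give
\[
\langle Y^{2P}\rangle\le\langle Y^P\rangle^2+\frac{P^2}\kappa\big\langle Y^{2P-2}|\partial X|^2\big\rangle\le\|Y\|_{L^{2P}}^{2P-2}\Big(\|Y\|_{L^P}^2+\frac{P^2}\kappa\|\partial X\|_{L^{2P}}^2\Big).
\]
Thus $\|Y\|_{L^{2P}}^2\le\|Y\|_{L^P}^2+\frac{P^2}\kappa\|\partial X\|_{L^{2P}}^2$, and the claim follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS94}
S.~Aida and D.~Stroock, \emph{Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. \textbf{1} (1994), 75--86.

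\bibitem{AK22}
S.~Armstrong and T.~Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.

\bibitem{AK24}
S.~Armstrong and T.~Kuusi, \emph{Renormalization group and elliptic homogenization in high contrast}, arXiv:2405.10732.

\bibitem{AKL26}
S.~Armstrong, T.~Kuusi, and A.~Loher, \emph{Homogenization at a polynomial scale in high contrast}, arXiv:2609.27647.

\bibitem{AKM19}
S.~Armstrong, T.~Kuusi, and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss., vol.~352, Springer, Cham, 2019.

\bibitem{AS16}
S.~Armstrong and C.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 423--481.

\bibitem{Aya23}
T.~Aya, \emph{Quantitative stochastic homogenization of elliptic equations with unbounded coefficients}, arXiv:2302.00822.

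\bibitem{BFO18}
P.~Bella, B.~Fehrman, and F.~Otto, \emph{A Liouville theorem for elliptic systems with degenerate ergodic coefficients}, Ann. Appl. Probab. \textbf{28} (2018), 1379--1422.

\bibitem{BK22}
P.~Bella and M.~Kniely, \emph{Regularity of random elliptic operators with degenerate coefficients and applications to stochastic homogenization}, arXiv:2210.01192.

\bibitem{CD16}
A.~Chiarini and J.-D.~Deuschel, \emph{Invariance principle for symmetric diffusions in a degenerate and unbounded stationary and ergodic random medium}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1535--1563.

\bibitem{CGQ24}
N.~Clozeau, A.~Gloria, and S.~Qi, \emph{Quantitative homogenization for log-normal coefficients}, arXiv:2403.00168.

\bibitem{DM86}
G.~Dal Maso and L.~Modica, \emph{Nonlinear stochastic homogenization and ergodic theory}, J. Reine Angew. Math. \textbf{368} (1986), 28--42.

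\bibitem{DGO20}
M.~Duerinckx, A.~Gloria, and F.~Otto, \emph{The structure of fluctuations in stochastic homogenization}, Comm. Math. Phys. \textbf{377} (2020), 259--306.

\bibitem{GNO20}
A.~Gloria, S.~Neukamm, and F.~Otto, \emph{A regularity theory for random elliptic operators}, Milan J. Math. \textbf{88} (2020), 99--170; early version arXiv:1409.2678v2.

\bibitem{GO15}
A.~Gloria and F.~Otto, \emph{The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations}, arXiv:1510.08290.

\bibitem{GQ26}
A.~Gloria and S.~Qi, \emph{Moment bounds on correctors for the degenerate random conductance model}, arXiv:2605.20115.

\end{thebibliography}
\end{document}
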